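\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\hth}{\hat\theta}
\newcommand{\tq}{\tilde q}

\begin{document}
\title[Photon orbits in the toron spacetime]{Light rings and fundamental photon orbits in the toron solution of Einstein's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study trapped light in the toron, an elliptic solution of the stationary axisymmetric vacuum Einstein equations with one parameter $\alpha>0$. Its photon orbits have so far only been inferred from ray tracing. We prove that for every $\alpha$ each sheet of the spacetime contains exactly one light ring. Its position and Lyapunov exponent are given by theta functions evaluated at the root of one monotone equation. A family of hyperbolic fundamental photon orbits branches off this ring. For small $\alpha$ all trapped rays outside the ergosphere lie in a thin solid torus, so they cannot cover a surface of spherical topology around the source. For large $\alpha$ there is a polar photon orbit, and the point of the sky directly behind the toron is visible in images of high order.
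\end{abstract}
\maketitle

\section{Introduction}

The optical appearance of a compact object is largely determined by the light rays that neither escape from it nor fall into it. The simplest such rays are the circular ones, called \emph{light rings}. More general are the \emph{fundamental photon orbits} \cite{CHR}, whose motion in the meridional plane is periodic. In the Kerr spacetime all of them are known \cite{Teo} because the geodesic equations separate. Without separability one usually has to rely on numerical integration.

The \emph{toron} \cite{K91} is the genus one member of Korotkin's theta-functional solutions \cite{K88} of the Ernst equation \cite{Ernst}. It has a NUT parameter, no mass, infinitely many toroidal ergospheres, and infinitely many sheets branched along a ring. De Leon, Klein and Korotkin \cite{dLKK} investigated it by ray tracing. For $\alpha=0.3$ they found rays that circle the source for a long time, and they inferred the existence of fundamental photon orbits on surfaces of spherical topology. They also observed a blind region on the celestial sphere, like the one of the NUT solution \cite{NL}. They left the existence and shape of the photon orbits unproved.

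The general results known to us do not settle this. Light rings are known to exist outside black holes \cite{CH}, including toroidal ones \cite{CHN} and Kerr--NUT black holes \cite{WW}, and outside spherical ergosurfaces in asymptotically flat spacetimes \cite{GS}. The toron belongs to none of these classes. It is also known that light rings in vacuum are never stable \cite{DS,Sh}.

Our aim is to replace the numerical inference by proofs. The main result, Theorem~\ref{thm:ring}, determines all light rings of the toron for all $\alpha$, on all sheets and inside all ergospheres. It rests on the observation that the light ring condition is one complex equation whose modulus depends only on the period of the elliptic curve, and whose phase can then be solved explicitly. Theorem~\ref{thm:fpo} gives non-circular fundamental photon orbits for all $\alpha$. Theorems~\ref{thm:small} and~\ref{thm:large} show that trapping is qualitatively different for small and for large $\alpha$, and they qualify both the spherical picture and the blind region of \cite{dLKK}.

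Section~\ref{sec:general} recalls the equations for light rays. In section~\ref{sec:toron} we write the toron in real form. Light rings are classified in section~\ref{sec:rings}, and the other photon orbits are treated in section~\ref{sec:fpo}. Section~\ref{sec:concl} summarizes the findings. The computations with theta functions are in the appendix.

\section{Light rays in stationary axisymmetric vacuum spacetimes}\label{sec:general}

This section fixes the notation and contains only standard material.

\subsection{Ernst equation}
We write the metric as
\begin{equation}\label{metric}
ds^2=-f(dt+A\,d\phi)^2+\frac{\rho^2}{f}\,d\phi^2+h\,(d\rho^2+dz^2),\qquad h=\frac{e^{2k}}{f},
\end{equation}
and put $\xi=z-\ii\rho$. The Ernst potential $\E$ satisfies
\begin{equation}\label{ernst}
\Re\E=f,\qquad A_\xi=\frac{\ii\rho\,(\Im\E)_\xi}{f^2},\qquad
\E_{\xi\bar\xi}-\frac{\E_{\bar\xi}-\E_\xi}{2(\bar\xi-\xi)}=\frac{\E_\xi\E_{\bar\xi}}{f}.
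\end{equation}
Define
\[
\Phi_\pm=\frac{\rho}{f}\mp A,\qquad M=(\xi-\bar\xi)\frac{\E_\xi}{f},\qquad N=(\xi-\bar\xi)\frac{\bar\E_\xi}{f}.
\]
The equations \eqref{ernst} give
\begin{gather}
(\Phi_+)_\xi=\frac{\ii}{2f}(1-M),\qquad (\Phi_-)_\xi=\frac{\ii}{2f}(1-N),\label{dPhi}\\
2(\bar\xi-\xi)M_{\bar\xi}=(M-1)\bar N+M(1-\bar M).\label{dM}
\end{gather}

\subsection{Light rings and fundamental photon orbits}
The $(t,\phi)$ part of \eqref{metric} factorizes as
\begin{equation}\label{block}
(f\Phi_+\,d\phi-f\,dt)(\Phi_-\,d\phi+dt).
\end{equation}
A \emph{light ring} is a null geodesic with constant $\rho>0$ and $z$. It is an orbit of a Killing field $\zeta=c\,\partial_t+\partial_\phi$ or $\zeta=\partial_t$ along which $g(\zeta,\zeta)$ and its differential vanish. The two factors of $g(\zeta,\zeta)=(f\Phi_+-cf)(\Phi_-+c)$ have no common zero, because $f\Phi_++f\Phi_-=2\rho$. Thus, wherever $f$, $f\Phi_+$ and $\Phi_-$ are smooth, the light rings are the points where
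\begin{equation}\label{LR}
\text{(a) } f\ne0,\ d\Phi_+=0,\qquad\text{or (b) } d\Phi_-=0,\qquad\text{or (c) } f=0,\ df=0 .
\end{equation}
The potentials $\Phi_\pm$ are those of \cite{DS}.

For rays in the region $f>0$ we normalize $p_t=-1$ and call $b=p_\phi$ the impact parameter. Then $\dot\phi=f(b+A)/\rho^2$, and the null condition is
\begin{equation}\label{W}
p_\rho^2+p_z^2=W,\qquad W=\frac{e^{2k}}{\rho^2}(\Phi_+-b)(\Phi_-+b).
\end{equation}
Where $W>0$, the meridional path is a geodesic of $W(d\rho^2+dz^2)$. Following \cite{CHR}, a \emph{fundamental photon orbit} is a ray whose meridional motion is periodic. It is \emph{hyperbolic} if the return map at fixed $b$ has a hyperbolic fixed point there.

To include the axis we regard $(\rho,\phi,z)$ as cylindrical coordinates on $\R^3$. The spatial path of a ray solves a second order system. Its coefficients depend smoothly on $f$, on $\mathsf g=e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2$, on their first derivatives, and on $dA\wedge d\phi$. By \eqref{ernst} this two-form is, up to sign, the Euclidean dual of $f^{-2}d\,\Im\E$. Hence the rays converge whenever $\E$ and $\mathsf g$ converge smoothly.

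\section{The toron solution}\label{sec:toron}

\subsection{Metric functions}
Let $\vt_j(w)$ be the Jacobi theta functions with period $\tau=\ii T$, $T>0$, normalized by $\vt_3(w)=\sum_n q^{n^2}e^{2\pi\ii nw}$ with $q=e^{-\pi T}$. An omitted argument is $0$. For real $s$ we use the real functions
\[
\theta_1(s)=-\ii\vt_1(\ii s),\qquad\theta_j(s)=\vt_j(\ii s)\quad(j=2,3,4).
\]
A hat means that $T$ is replaced by $2T$. The functions $\theta_2,\theta_3$ are positive. We put
\[
D=\hth_4(0)=\sqrt{\vt_3\vt_4}=\prod_{n\ge1}\tanh(\pi nT)<1,\qquad X(w)=\frac{\vt_1(w)}{\vt_2(w)}.
\]

Consider the elliptic curve branched at $\pm\ii,\xi,\bar\xi$. Its period $\ii T$ is fixed by $\vt_2^4/\vt_3^4=4\rho/(z^2+(\rho+1)^2)$. Let $u$ be the integral of the normalized holomorphic differential from $\xi$ to $\infty^+$, let $v=\ii\alpha$ with $\alpha>0$, and let $Q=\vt_3(u)\vt_4(u)/D^2$. The toron is the following solution of the vacuum equations; see \cite{K88,K91}, \cite[Sections 3 and 4]{KKS} and \cite[(3.1)--(3.5)]{dLKK}:
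\begin{equation}\label{toron}
\begin{gathered}
\E=\frac{\vt_3(u+v)}{\vt_3(u-v)},\qquad f=\frac{Q\,\vt_3(v)\vt_4(v)}{\vt_3(u-v)\vt_4(u-v)},\qquad e^{2k}=\frac{\vt_3(v)\vt_4(v)}{D^2},\\
\Phi_+=\frac{\rho\,\vt_4(2u-v)}{Q^2\vt_4(v)},\qquad \Phi_-=\frac{\rho\,\vt_3(2u-v)}{Q^2\vt_3(v)}.
\end{gathered}
\end{equation}
The last two formulas fix the additive constant in $A$. Another choice only shifts $b$.

It is shown in Appendix~\ref{app:unif} that one can take $u=\frac14+\ii y$ with real $y$. The other labelling of $\infty^\pm$ gives a mirror image. Moreover $X(\frac14+\ii y)=e^{\ii P(y)}$, where the real function $P$, which also depends on $T$, satisfies
\begin{equation}\label{P}
P(-y)=-P(y),\qquad P'(y)>0,\qquad P(y+T)=P(y)+\pi.
\end{equation}
The Weyl coordinates are
\begin{equation}\label{coords}
\rho=\sqrt{1+R^2}+R\cos2P(y),\qquad z=-R\sin2P(y),\qquad R=\frac{2\vt_3^2\vt_4^2}{\vt_2^4}.
\end{equation}
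The surfaces of constant $T$ are thus nested tori. Their minor radius $R$ increases from $0$ to $\infty$ with $T$, and they shrink to the \emph{branch ring} $\rho=1$, $z=0$. The pairs $(T,y)\in\R_+\times\R$ parametrize the universal cover of the punctured half plane. The $j$th \emph{sheet} is $|y-jT|<T/2$. The \emph{principal sheet} $j=0$ is the complement of the disk $z=0$, $\rho\le1$.

The duplication formulas \eqref{dupl} turn \eqref{toron} into
\begin{equation}\label{real}
\begin{gathered}
e^{2k}=\frac{\theta_3(\alpha)\theta_4(\alpha)}{D^2},\qquad h=\frac{\hth_3(2y-2\alpha)}{\hth_3(2y)},\qquad A=-e^{-2k}\,\frac{\hth_2(2y-2\alpha)}{\hth_2(2y)},\\
\Phi_+=\frac{D^2\,\theta_3(2y-\alpha)}{\theta_4(\alpha)\,\hth_2(2y)^2},\qquad
\Phi_-=\frac{D^2\,\theta_4(2y-\alpha)}{\theta_3(\alpha)\,\hth_2(2y)^2}.
\end{gathered}
\end{equation}

\subsection{Physical properties}
By the product formula for $\theta_4$, the function $f=e^{2k}/h$ vanishes exactly at $T=T_j=\alpha/(j+\frac12)$, $j=0,1,\dots$, and these zeros are simple. They are the ergospheres found in \cite{K91,dLKK}. The functions $h>0$, $f$, $f\Phi_+$ and $\Phi_-$ are analytic for all $(T,y)$, and \eqref{block} has determinant $-\rho^2$. So the metric is analytic and non-degenerate across every ergosphere, as expected from \cite{CGMS}. In particular $t$ stays finite on a ray that crosses an ergosphere, contrary to a statement in \cite{dLKK}. On the outer ergosphere $T=2\alpha$, \eqref{block} equals $2\rho\,d\phi\,(\Phi_-d\phi+dt)$, so all future directed causal vectors have $d\phi\le0$. A ray with $\dot\phi>0$ is therefore \emph{counter-rotating}.

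We call the part $T>2\alpha$ of the principal sheet, together with the two half axes, the \emph{exterior}. This is the region explored in \cite{dLKK}. Put
\[
a=e^{2\pi\alpha},\qquad\ell=\tfrac12\sinh2\pi\alpha,\qquad \rho=r\sin\beta,\qquad z=r\cos\beta .
\]

\begin{lemma}\label{lem:limits}
In the exterior, $\E$, $\mathsf g$ and $A$ are analytic on $\R^3$, including the axis. One has $A=-a$ on the upper half axis, $A=-1/a$ on the lower one, and $\E=1-2\ii\ell/r+O(r^{-2})$.

\emph{(i)} As $\alpha\to0$, $\E\to1$, $A\to-1$ and $\mathsf g$ tends to the Euclidean metric. The convergence is uniform, with all derivatives, on bounded parts of the principal sheet at positive distance from the branch ring. For $\alpha\le1$ and large $r$, the deviations of $\E$ and $\mathsf g$ from their flat values are uniformly $O(r^{-1})$, with first derivatives $O(r^{-2})$.

\emph{(ii)} Measure lengths in units of $\ell$ and let $\alpha\to\infty$. Then $\E$, $\mathsf g$ and $A$ converge with all derivatives on compact subsets of $\{r>1\}$. The limit is the extreme Kerr--NUT solution of zero mass:
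\begin{equation}\label{KN}
\E=\frac{r+\ii\cos\beta-\ii}{r+\ii\cos\beta+\ii},\quad e^{2k}=1-\frac{\sin^2\beta}{r^2},\quad
\Phi_\pm=\frac{r\sin\beta\pm(1+\cos\beta)^2}{1\mp r^{-1}\sin\beta}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:axis}.

\section{Light rings in the toron spacetime}\label{sec:rings}

The first derivatives of theta-functional Ernst potentials are given for any genus in \cite{KKS}. In genus one they take a polar form, which we derive in Appendix~\ref{app:der}.

\begin{lemma}\label{lem:MN}
With $y'=y-\alpha+T/2$,
\[
M=\mu\,e^{\ii(P(y)+P(y'))},\qquad N=\nu\,e^{\ii(P(y)-P(y'))},
\]
where
\[
\mu=\frac{\theta_3'(\alpha)}{\pi D^2\theta_4(\alpha)},\qquad \nu=-\frac{\theta_4'(\alpha)}{\pi D^2\theta_3(\alpha)}
\]
are real and independent of $y$.
\end{lemma}

\begin{theorem}\label{thm:ring}
Let $\alpha>0$. The equation
\begin{equation}\label{master}
\theta_3'(\alpha)=\pi\,\vt_3\vt_4\,\theta_4(\alpha)
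\end{equation}
has exactly one root $T=T_*$ in $(2\alpha,\infty)$. The light rings of the toron are precisely the circles
\begin{equation}\label{position}
T=T_*,\qquad y=\frac{\alpha}{2}-\frac{T_*}{4}+jT_*,\qquad j\in\Z .
\end{equation}
Thus every sheet contains exactly one light ring. It is counter-rotating and lies outside all ergospheres, at $z>0$. On the principal sheet its impact parameter is
\[
b_*=\frac{D^2\,\theta_3(T_*/2)}{\theta_4(\alpha)\,\hth_2(\alpha-T_*/2)^2}.
\]
With $\phi$ as evolution parameter, the linearized meridional motion has the eigenvalues $\pm\gamma$ and $\pm\ii\gamma$, where
\begin{equation}\label{gamma}
\gamma^2=\frac{\rho\,e^{-2k}}{R}
\end{equation}
is evaluated on the ring.
\end{theorem}

\begin{proof}
We go through the cases \eqref{LR}. Case (c) does not occur, since the zeros of $f$ are simple.

\emph{Case (b).} Off the ergospheres, \eqref{dPhi} requires $N=1$, hence $P(y)-P(y')\in\pi\Z$. By \eqref{P} this means $\alpha-T/2\in T\Z$. Then $T=T_j$ for some $j$, a contradiction.

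On the ergosphere $T=T_j$, the analyticity of $\Phi_-$ and \eqref{dPhi} force $N=1$, so $|\nu|=1$ there. Since $y'=y-jT+(j+\frac12)(T-T_j)$,
\[
\Im N=(-1)^j\nu\,\sin\Bigl(P(y)-P\bigl(y+(j+\tfrac12)(T-T_j)\bigr)\Bigr).
\]
This has a simple zero at $T=T_j$ because $P'>0$. The zero of $f$ is also simple, so $(\Phi_-)_\xi\neq0$. Hence case (b) does not occur.

\emph{Case (a).} We have to solve $M=1$, which requires $|\mu|=1$.

Suppose $T<2\alpha$. The function $\theta_3$ is a sum of real exponentials with positive coefficients, so $\theta_3'/\theta_3$ is increasing. The identity $\theta_3(T-s)=e^{\pi T-2\pi s}\theta_3(s)$ shows that $\theta_3'/\theta_3=\pi$ at $s=T/2$. Since $|\theta_4|\le\theta_3$ and $D<1$,
\[
\theta_3'(\alpha)\ge\pi\theta_3(\alpha)>\pi D^2|\theta_4(\alpha)| .
\]
So $|\mu|>1$ and there is no solution.

For $T>2\alpha$ put $c=\cosh2\pi\alpha$ and $c_n=\cosh\bigl((2n-1)\pi T\bigr)>c$. The product formulas for $\theta_3$ and $\theta_4$ give
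\[
\mu=2\sinh(2\pi\alpha)\,\prod_{n\ge1}\coth^2(\pi nT)\;\prod_{n\ge1}\frac{c_n+c}{c_n-c}\;\sum_{n\ge1}\frac1{c_n+c}.
\]
Both products and the sum are positive and strictly decreasing in $T$. Moreover $\mu\to\infty$ as $T\to2\alpha$, and $\mu\to0$ as $T\to\infty$. Hence $\mu=1$ has a unique root $T_*$, and this equation is \eqref{master}.

It remains to solve $P(y)+P(y')\in2\pi\Z$ at $T=T_*$. The left side is strictly increasing in $y$ and gains $2\pi$ when $y$ gains $T_*$. As $P$ is odd, it vanishes when $y'=-y$, that is, at $y_*=\alpha/2-T_*/4$. This proves \eqref{position}. Since $-T_*/4<y_*<0$, \eqref{coords} gives $z>0$. On the ring $b=\Phi_+$, which gives $b_*$ and $\dot\phi=1/\rho>0$.

\emph{Linearization.} On the ring \eqref{dM} gives $M_{\bar\xi}=0$, so $|M_\xi|$ can be computed along the circle $T=T_*$. There $|dM/dy|=2P'(y_*)$ by Lemma~\ref{lem:MN} and $|d\xi/dy|=2RP'(y_*)$ by \eqref{coords}. Thus $|M_\xi|=1/R$. By \eqref{dPhi}, $(\Phi_+)_{\xi\bar\xi}=0$ and $|(\Phi_+)_{\xi\xi}|=1/(2fR)$. The Hessian of $\Phi_+$ in $(\rho,z)$ therefore has the eigenvalues $\pm1/(fR)$.

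Solving \eqref{W} for $b$ shows that the evolution in $\phi$ has the Hamiltonian
\begin{equation}\label{ham}
H=-b=A-\frac{\rho}{f}\sqrt{1-f^2e^{-2k}|p|^2}=-\Phi_++\tfrac12\rho fe^{-2k}|p|^2+O(|p|^4),
\end{equation}
where $p=(p_\rho,p_z)$. The squared eigenvalues of its linearization are $\pm\rho fe^{-2k}/(fR)$, which is \eqref{gamma}.
\end{proof}

The equality of the real and imaginary exponents holds for any vacuum light ring \cite{DS,Sh}. Their value \eqref{gamma} is specific to the toron.

The limits of the root are elementary. If $\alpha\to0$ with $e^{-\pi/(2T)}=c\alpha$, then \eqref{poisson} gives $\mu\to1/(2c)$. If $\alpha\to\infty$ with $aq=c<1$, then $\mu\to2c/(1-c)$. By monotonicity the root corresponds to $c\to1/2$ and $c\to1/3$ respectively. On the principal sheet this gives
\[
\begin{array}{lllll}
\alpha\to0:& \rho\to1,& z\sim4\alpha,& b_*\to2,&\gamma^2\sim1/(4\alpha),\\[2pt]
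\alpha\to\infty:& \rho\sim\frac94\ell,& z\sim\frac{3\sqrt3}{4}\ell,& b_*\sim\frac{27}4\ell,&\gamma^2\to\frac{27}{16}.
\end{array}
\]

\section{Fundamental photon orbits in the toron spacetime}\label{sec:fpo}

From now on we work in the exterior. A ray is \emph{trapped} if its whole spatial path lies in a compact subset of the exterior.

\subsection{Orbits near the light ring}
Families of photon orbits branching off light rings were studied for black holes in \cite{GW}. The non-degeneracy proved above yields such a family here.

\begin{theorem}\label{thm:fpo}
For every $\alpha>0$ there are $\epsilon>0$ and a neighborhood $\mathcal U$ of the light ring in the phase space of \eqref{ham} with the following properties. For $b_*-\epsilon<b<b_*$ exactly one orbit stays in $\mathcal U$. It is a non-circular hyperbolic fundamental photon orbit in the exterior. For $b\ge b_*$ only the light ring stays in $\mathcal U$. As $b\to b_*$, the azimuthal advance per period tends to $2\pi/\gamma$, and the multipliers tend to $e^{\pm2\pi}$.
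\end{theorem}

\begin{proof}
We use the theorem of Moser and R\"ussmann \cite{Moser,Ru}. It states that an analytic Hamiltonian with two degrees of freedom, at an equilibrium with one real and one imaginary pair of non-zero eigenvalues, is a function of $I_1=x_1y_1$ and $I_2=(x_2^2+y_2^2)/2$ in suitable analytic canonical coordinates. The quadratic part of \eqref{ham} is positive on the oscillating mode. By Theorem~\ref{thm:ring} we get
\[
H=-b_*+F(I_1,I_2),\qquad F=\gamma(I_1+I_2)+O(I_1^2+I_2^2).
\]
Both $I_j$ are conserved, and $\partial_1F>0$ near the origin. So an orbit stays in a small neighborhood only if $x_1=y_1=0$. The equation $F(0,I_2)=b_*-b$ has one small positive root for $b$ slightly below $b_*$, and none for $b\ge b_*$. The corresponding orbit has period $2\pi/\partial_2F$ and multipliers $\exp(\pm2\pi\,\partial_1F/\partial_2F)$.
\end{proof}

\subsection{Small $\alpha$: confinement to a thin torus}

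\begin{theorem}\label{thm:small}
For every $\epsilon>0$ there is $\alpha_0>0$ such that, for $\alpha<\alpha_0$, all trapped rays stay within Euclidean distance $\epsilon$ of the branch ring. In particular, for small $\alpha$ no trapped ray meets the axis, and no surface of spherical topology around the toron is covered by trapped rays.
\end{theorem}

The difficulty is that the field near the branch ring remains strong as $\alpha\to0$, so rays might bounce back and forth across the disk. The next lemma rules this out. Introduce polar coordinates around the ring by $\rho-1-\ii z=\delta e^{\ii\psi}$, $\delta=e^\sigma$, with $|\psi|<\pi$ on the principal sheet.

\begin{lemma}\label{lem:defl}
Let $J\subset(0,2)$ be compact. There is a constant $C$ such that the following holds for all sufficiently small $\alpha$ and $\delta_0$. A trapped ray with $b\in J$ that enters the tube $\delta\le\delta_0$ leaves it again. The directions of its meridional velocity at entry and exit differ by at most $C(\alpha+\delta_0)$.
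\end{lemma}

\begin{proof}
Put $\tq=e^{-\pi/(2T)}$, $\eta=2\pi y/T$ and $\omega=\pi\alpha/T=-2\alpha\ln\tq$. In the exterior $|\eta|<\pi$ and $0<\omega<\pi/2$. Inserting \eqref{poisson} into \eqref{rhoz}, \eqref{real} and \eqref{W} gives
\begin{gather*}
\sigma=\ln(8\tq)+O(\tq),\qquad\psi=\eta+O(\tq),\\
W=e^{2\alpha\omega}\Bigl[b\bigl(2e^{-2\alpha\eta}-b\cos\omega\bigr)+O(\tq)\Bigr].
\end{gather*}
Each remainder is $\tq$ times a smooth function of the bounded variables $\tq,\eta,\omega,\alpha,b$. Hence $W$ is bounded below by a positive constant in the tube, and $V=\frac12\ln W$ satisfies
\begin{equation}\label{Vest}
|V_\sigma|+|V_\psi|\le C(\alpha+\delta),\qquad V_\psi=G(\sigma)+O(\alpha^2+\delta),
\end{equation}
with $G(\sigma)=-2\alpha/\bigl(2-b\cos(2\alpha(\sigma-\ln8))\bigr)$. Since $\omega<\pi/2$, the range of $\sigma$ in the tube has length at most $C/\alpha$.

The meridional path is a geodesic of $e^{2(\sigma+V)}(d\sigma^2+d\psi^2)$. In terms of the Euclidean arc length $l$ of the $(\sigma,\psi)$ plane,
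\[
\sigma'=\cos\chi,\qquad\psi'=\sin\chi,\qquad\chi'=-(1+V_\sigma)\sin\chi+V_\psi\cos\chi .
\]
Consider a segment of length $\Lambda$ inside the tube, and put $S=\int|\sin\chi|\,dl$. At a zero of $\cos\chi$ one has $(\cos\chi)'=1+V_\sigma>0$. So $\sigma$ has at most one turning point, which is a minimum. Using $1\le|\cos\chi|+|\sin\chi|$ we obtain
\[
\Lambda\le C/\alpha+S,\qquad\int\delta\,dl\le2\delta_0+\delta_0S .
\]
The distance of $\chi$ from $2\pi\Z$ lies in $[0,\pi]$. Almost everywhere its derivative is at most $-|\sin\chi|+C(\alpha+\delta)$. Therefore
\[
S\le\pi+C\Bigl(\alpha\Lambda+\int\delta\,dl\Bigr)\le C'+C'(\alpha+\delta_0)S .
\]
For small $\alpha$ and $\delta_0$ it follows that $S$, $\alpha\Lambda$ and $\delta_0^{-1}\int\delta\,dl$ are uniformly bounded. A trapped ray that remained in the tube would have infinite length, so the ray leaves.

The direction of the velocity in the meridional plane is $\psi+\chi$, and
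\[
(\psi+\chi)'=-V_\sigma\sin\chi+V_\psi\,\sigma' .
\]
By \eqref{Vest} the first term contributes $O((\alpha+\delta_0)S)$ to the total change. In the second term $\int G(\sigma)\,d\sigma=0$, because $\sigma$ returns to its initial value. The rest is $O(\alpha^2\Lambda+\int\delta\,dl)=O(\alpha+\delta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Lemma~\ref{lem:limits}(i), $r^2$ is strictly convex along rays in a region $r\ge r_0$ independent of $\alpha\le1$. So all trapped rays lie in $r\le r_0$. Suppose the theorem is false. Then there are $\alpha_j\to0$ and trapped rays $\Gamma_j$ containing points at distance at least $\epsilon$ from the ring.

Take any points $x_j\in\Gamma_j$ whose distance from the ring is bounded below. Along a subsequence the points and their velocities converge. By Lemma~\ref{lem:limits}(i), the rays converge to a straight line through the limit point, as long as this line avoids the ring. Since the rays are bounded, the line meets the ring in both directions. Hence it is a chord of the disk, and $\lim x_j$ is an interior point of this chord.

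Apply this to the given points. The chord has angular momentum $\lim(b_j-1)$, so $b_j\to b\in(0,2)$. Fix a small $\delta_0<\min(\epsilon,1-|b-1|)$. Following the chord, $\Gamma_j$ enters the tube $\delta\le\delta_0$ with a meridional direction that tends to $+\partial_\rho$. By Lemma~\ref{lem:defl} it leaves the tube again.

Now apply the preceding observation to the exit points. Their limit lies in the disk at $\rho=1-\delta_0$, on a chord with angular momentum $b-1$. Such a chord has $\dot\rho\neq0$ at this radius, and $\dot\delta\ge0$ at an exit point. So the exit direction tends to $-\partial_\rho$. This contradicts Lemma~\ref{lem:defl} if $C\delta_0<\pi$.
\end{proof}

\subsection{Large $\alpha$: polar orbits and the blind region}

\begin{theorem}\label{thm:large}
\emph{(i)} Let $J\subset(1,27/4)$ be compact. If $\alpha$ is large enough, there is a hyperbolic fundamental photon orbit in the exterior for each $b\in\ell J$. On it $r=\sqrt{\ell b}+o(\ell)$, uniformly as $\alpha\to\infty$. For large $\alpha$ there is such an orbit with $b=a$, and it crosses the upper half axis.

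\emph{(ii)} Fix $2\le r_o<r_\infty$ and an integer $n_0$. Place an observer in the equatorial plane at $r=r_o\ell$. If $\alpha$ is large enough, every point of the celestial sphere $r=r_\infty\ell$ with $\pi/3\le\beta\le2\pi/3$ sends at least $n_0$ distinct rays through the exterior to the observer. This includes the point directly behind the toron.
\end{theorem}

\begin{proof}
We use units with $\ell=1$ and first study the limit \eqref{KN}, where the equations separate \cite{Carter}. With $x=\ln(r/\sqrt b)$, equation \eqref{W} becomes
\[
p_x^2=4b\cosh^2x-K,\qquad p_\beta^2+U=K,\qquad U=\frac{\bigl(b-(1+\cos\beta)^2\bigr)^2}{\sin^2\beta},
\]
with a constant $K$. In the parameter $s$ for which $dx/ds=p_x$ and $d\beta/ds=p_\beta$,
\begin{equation}\label{dphi}
\frac{d^2x}{ds^2}=2b\sinh2x,\qquad\frac{d\phi}{ds}=-1-\frac b{r^2}+\frac{b-(1+\cos\beta)^2}{\sin^2\beta}.
\end{equation}
The rays with $x\equiv0$ have $K=4b$ and
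\[
p_\beta^2\sin^2\beta=(g_+^2-b)(b-g_-^2),\qquad g_\pm=2\cos\frac\beta2\pm\sin\beta .
\]
On $(0,\pi)$ the function $g_-$ decreases from $2$ to $0$. The function $g_+$ increases from $2$ to $3\sqrt3/2$ at $\beta=\pi/3$ and then decreases to $0$. There are no other critical points. So for $0<b<27/4$ the angle $\beta$ oscillates in an interval $[\beta_1,\beta_2]$ with some period $\Pi(b)$. The turning points are simple, except for $b=4$, when $\beta_1=0$ and the ray crosses the axis transversally.

(i) For $b\in J$ take the section $\beta=\beta_0$, $p_\beta>0$, with $\beta_1<\beta_0<\beta_2$, modulo rotations. In the coordinates $(x,p_x)$ the return map has the fixed point $0$. By \eqref{dphi} its multipliers are $\exp(\pm2\sqrt b\,\Pi)$. The return map is defined by the flow in $\R^3$, so it is smooth also for $b$ near $4$. By Lemma~\ref{lem:limits}(ii), the return maps of the toron converge to it in $C^1$, locally uniformly in $b$. The implicit function theorem and the compactness of $J$ give the hyperbolic orbits.

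Since $a/\ell\to4$, the orbit with $b=a$ passes close to the upper half axis, with horizontal speed bounded below. There $b+A=O(\rho^2)$ uniformly, so $\dot\phi$ is bounded. At a small positive minimum of $\rho$ the horizontal speed would be $\rho|\dot\phi|=O(\rho)$, which is impossible. Hence the orbit meets the axis.

(ii) We use rays that stay near the photon orbits for many periods, as in the theory of higher order Kerr images \cite{GL}. Let $\Delta(b)$ be the advance of $\phi$ per period of the orbit $x\equiv0$. By \eqref{dphi}, $\Delta=-I'(b)$, where $I(b)=\oint p_\beta\,d\beta$ is analytic on $(0,4)$. Clearly $I\le4\pi\sqrt b$. For small $b$ and $\frac12b^{1/6}\le\pi-\beta\le b^{1/6}$ one has $U\le b$, so $I\ge\sqrt3\,b^{2/3}$. Therefore $I$ is not affine, and by analyticity there are $2\le b_1<b_2\le3$ with $\Delta(b_1)\ne\Delta(b_2)$. For $b\in[b_1,b_2]$ we have $\beta_1<\pi/3$ and $\beta_2>2\pi/3$, because $g_-(\pi/3)^2<2$ and $g_+(2\pi/3)^2>3$.

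Send a ray inwards from the observer, with $b\in[b_1,b_2]$, $p_\beta>0$ and $K=4b+\epsilon$, where $\epsilon>0$ is small. It turns at $\sinh x_t=\sqrt{\epsilon/(4b)}$. Substitute $\sinh x=\sinh x_t\cosh w$, and let $w_o,w_\infty$ correspond to $r_o,r_\infty$. The ray reaches the celestial sphere at
\[
s_f=\Bigl(\int_0^{w_o}+\int_0^{w_\infty}\Bigr)\frac{dw}{2\sqrt b\,\cosh x}.
\]
This is strictly decreasing in $\epsilon$, and for small $\epsilon$ it lies between two positive multiples of $\ln(1/\epsilon)$. So $(b,s_f)$ can serve as parameters, and $\epsilon$ is exponentially small in $s_f$. The motion of $\beta$ differs from that with $K=4b$ by $O(\epsilon s_f)$. The same substitution shows that $\int(1-b/r^2)\,ds$ is bounded, since $0\le1-b/r^2\le2\sinh x$.

Let $s_0(b)$ be the first time at which the motion with $K=4b$ reaches $\beta_1$. Put
\[
s_f=s_0(b)+(n+\lambda)\Pi(b),\qquad(b,\lambda)\in[b_1,b_2]\times[0,\tfrac12].
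\]
For a large integer $n$, the end point has $\beta<\pi/3$ on the side $\lambda=0$ of this rectangle, and $\beta>2\pi/3$ on the side $\lambda=\frac12$. Its azimuth, followed continuously, is $\phi=n\Delta(b)+O(1)$. Fix $n$ so large that the values of $\phi$ on the sides $b=b_1$ and $b=b_2$ are separated by a gap longer than $2\pi(n_0+1)$.

These rays form a compact family in $r>1$, avoid the axis, and meet the celestial sphere transversally. By Lemma~\ref{lem:limits}(ii), the strict inequalities persist for the rays of the toron with the same initial directions when $\alpha$ is large. By the Poincar\'e--Miranda theorem, every pair $(\beta,\phi)$ with $\pi/3\le\beta\le2\pi/3$ and $\phi$ in the gap is attained. Each point of the belt is thus reached with at least $n_0$ different total azimuths. The isometry $(t,\phi)\mapsto(-t,-\phi)$ preserves the observer and the belt, and turns these rays into rays arriving at the observer.
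\end{proof}

The position of the observer matters. A ray that meets the axis has $b=-A$ there, and $A$ takes different values on the two half axes. So for every $\alpha$ an observer on the axis receives no light at all from the opposite pole.

\section{Conclusion}\label{sec:concl}

We have obtained the following results on light in the toron spacetime.

\smallskip\noindent
-- Light rings: for every $\alpha$ there is exactly one on each sheet, given by \eqref{master} and \eqref{position}. Unlike Kerr, the toron has no co-rotating light ring, not even inside its ergospheres.

\smallskip\noindent
-- Fundamental photon orbits: they exist for every $\alpha$ and form a hyperbolic family starting at the light ring.

\smallskip\noindent
-- Shape of the trapped set: it lies in a thin solid torus for small $\alpha$. For large $\alpha$ it contains nearly spherical orbits, one of which reaches the axis.

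\smallskip\noindent
-- Blind region: for large $\alpha$ an equatorial observer sees the part of the sky behind the toron in images of high order. This is compatible with \cite{dLKK}, where the integration of rays with many turns was cut off.

\smallskip
Theorems~\ref{thm:ring} and~\ref{thm:fpo} apply in particular to the values $\alpha=0.2$ and $\alpha=0.3$ used in \cite{dLKK}. The thresholds in Theorems~\ref{thm:small} and~\ref{thm:large} are not explicit, and we do not claim that they cover these values. It remains open at which $\alpha$ polar orbits first appear, and whether the light rings of higher genus torons admit a similar description.

\appendix
\section{Elliptic curves and theta functions}

We use the standard identities of \cite[Chapter 20]{DLMF}, in particular
\begin{equation}\label{dupl}
\begin{aligned}
\vt_3(w)\vt_4(w)&=D\,\hat\vt_4(2w),\qquad \vt_1(w)\vt_2(w)=D\,\hat\vt_1(2w),\\
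\vt_{1,2}(w)^2&=\hat\vt_3(2w)\hat\vt_2\mp\hat\vt_2(2w)\hat\vt_3,\\
\vt_{3,4}(w+w')\vt_{3,4}(w-w')&=\hat\vt_3(2w)\hat\vt_3(2w')\pm\hat\vt_2(2w)\hat\vt_2(2w').
\end{aligned}
\end{equation}
With $\tq=e^{-\pi/(2T)}$, Poisson summation gives
\begin{equation}\label{poisson}
\begin{aligned}
\theta_{3,2}(s)&=T^{-1/2}e^{\pi s^2/T}\sum_{n\in\Z}(\pm1)^n\tq^{\,2n^2}\cos\frac{2\pi ns}{T},\\
\theta_4(s)&=T^{-1/2}e^{\pi s^2/T}\sum_{n\in\Z}\tq^{\,2(n+1/2)^2}\cos\frac{(2n+1)\pi s}{T}.
\end{aligned}
\end{equation}
The formula for $\theta_1$ is the last one with $\cos$ replaced by $(-1)^n\sin$.

\subsection{Uniformization}\label{app:unif}
Let $w$ be the Abel map with base point $\xi$. As in \cite{KKS}, $\bar\xi$ corresponds to $w=\frac12$ and $\infty^\pm$ to $w=\pm u$. Comparing zeros and poles, the spectral parameter $\lambda(w)$ satisfies
\begin{equation}\label{unif}
\frac{\lambda(w)-\xi}{\lambda(w)-\bar\xi}=\frac{X(w)^2}{X(u)^2}.
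\end{equation}
At the two other half periods $\lambda=\mp\ii$, and $X^2$ takes the values $-\kappa'$ and $-1/\kappa'$, where $\kappa'=\vt_4^2/\vt_3^2<1$. The moduli of the left side of \eqref{unif} at $\lambda=\pm\ii$ are reciprocal. Hence $|X(u)|=1$ and
\begin{equation}\label{cross}
\frac{\xi+\ii}{\bar\xi+\ii}=-\frac{\kappa'}{X(u)^2}.
\end{equation}

On the lines $\Re w=\pm\frac14$ we have $\overline{X(w)}=X(\pm\frac12-w)=1/X(w)$. The even elliptic function $X^2$ has order two, so it maps each of these lines, taken modulo $\tau$, bijectively onto the unit circle. We may therefore take $u=\frac14+\ii y$ and write $X(u)=e^{\ii P(y)}$ with $P(0)=0$. The function $P$ is odd. Since $\vt_4(u)=\overline{\vt_3(u)}$ and $\vt_1(u)=\overline{\vt_2(u)}$,
\[
P'(y)=\frac{X'(u)}{X(u)}=\pi\vt_2^2\,\frac{\vt_3(u)\vt_4(u)}{\vt_1(u)\vt_2(u)}>0 .
\]
This proves \eqref{P}. Solving \eqref{cross} for $\xi$ gives
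\[
\xi=-\ii\,\frac{1+\kappa'^2+2\kappa'e^{-2\ii P}}{1-\kappa'^2},
\]
which is \eqref{coords}.

From \eqref{dupl} we get
\[
e^{\ii P}=\frac{\hth_2(0)\hth_4(2y)+\ii\,\hth_3(0)\hth_1(2y)}{D\,\hth_2(2y)},\qquad R=\frac{D^4}{2\hth_2(0)^2\hth_3(0)^2}.
\]
Together with $\vt_2^2\vt_3(w)^2=\vt_3^2\vt_2(w)^2+\vt_4^2\vt_1(w)^2$ this yields
\begin{equation}\label{rhoz}
\rho=\frac{\hth_3(2y)^2}{\hth_2(2y)^2},\qquad z=-\frac{D^2\,\hth_1(2y)\hth_4(2y)}{\hth_2(0)\hth_3(0)\,\hth_2(2y)^2}.
\end{equation}
Also $Q=\hth_3(2y)/D$, and \eqref{real} follows from \eqref{toron} and \eqref{dupl}.

\subsection{Derivatives of the Ernst potential}\label{app:der}
We prove Lemma~\ref{lem:MN}. Let $Z=\vt_1'/\vt_1$, and let $Y(w)=\partial_\xi\lambda(w)/\lambda'(w)$, where $\partial_\xi$ is taken at fixed $w$. Among the branch points only $\lambda(0)=\xi$ depends on $\xi$. So modulo the lattice the only pole of $Y$ is $w=0$, with residue $1/\lambda''(0)$. The function $Y$ is odd and satisfies $Y(w+1)=Y(w)$ and $Y(w+\tau)=Y(w)-\tau_\xi$. Hence $Y=\tau_\xi Z/(2\pi\ii)$. At the pole $u$ of $\lambda$ we have $Y(u)=-u_\xi$. Computing $\lambda''(0)$ from \eqref{unif} and $X'(0)=\pi D^2$, we obtain Rauch's formulas in the form
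\begin{equation}\label{rauch}
T_\xi=\frac{X(u)^2}{\pi D^4(\xi-\bar\xi)},\qquad u_\xi=-\frac{T_\xi}{2\pi}Z(u).
\end{equation}

Put $\E_j=\vt_j(u+v)/\vt_j(u-v)$, so that $\E_3=\E$ and $\E_4=\bar\E$. The heat equation $4\pi\ii\,\partial_\tau\vt_j=\vt_j''$ and \eqref{rauch} give $(\ln\E_j)_\xi=T_\xi F_j(u)/(4\pi)$, where
\[
F_j(u)=\frac{\vt_j''}{\vt_j}(u+v)-\frac{\vt_j''}{\vt_j}(u-v)-2Z(u)\Bigl[\frac{\vt_j'}{\vt_j}(u+v)-\frac{\vt_j'}{\vt_j}(u-v)\Bigr].
\]
This is an odd elliptic function of $u$. It has at most simple poles, at $0$ and at the zeros of $\vt_j(u\pm v)$, and its residue at $0$ is $-4\vt_j'(v)/\vt_j(v)$. For generic $v$ it is regular, and hence zero, at the three non-zero half periods. These data determine it:
\[
F_j(u)=-4\pi\,\vt_j(v)\vt_j'(v)\,\frac{\vt_2(u)\vt_3(u)\vt_4(u)}{\vt_1(u)\vt_j(u+v)\vt_j(u-v)}.
\]
By continuity this holds for all $v$. Dividing $(\E_j)_\xi$ by $f$ from \eqref{toron} and using $\vt_j'(\ii\alpha)=-\ii\theta_j'(\alpha)$, we find
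\[
M=\ii\mu\,X(u)\frac{\vt_4(u-v)}{\vt_3(u-v)},\qquad N=-\ii\nu\,X(u)\frac{\vt_3(u-v)}{\vt_4(u-v)}.
\]
Finally $\ii\vt_4(w)/\vt_3(w)=X(w+\tau/2)$ and $u-v+\tau/2=\frac14+\ii y'$. This proves the lemma.

\subsection{Axis and asymptotic behavior}\label{app:axis}
We prove Lemma~\ref{lem:limits}. The functions $v_\pm=qe^{\pm2\pi y}$ do not depend on $\alpha$. One has $q^2=v_+v_-$ and
\[
\hth_{3,4}(2y)=\sum_{n\in\Z}(\pm1)^nv_+^{n(n+1)}v_-^{n(n-1)},\qquad
\sqrt q\,\hth_{2,1}(2y)=\sum_{n\in\Z}(\pm1)^nv_+^{(n+1)^2}v_-^{n^2}.
\]
By \eqref{rhoz}, $\rho^2$ and $z$ are therefore analytic functions of $v_\pm$. Near $v_+=0$,
\[
\rho^2=v_+\frac{(1+v_-^2)^4}{v_-^3}+O(v_+^2),\qquad z=\frac{1-v_-^2}{2v_-}+O(v_+).
\]
By the inverse function theorem, $v_\pm$ and $q^2/\rho^2$ are analytic in $(\rho^2,z)$ near the upper half axis, including the center of the disk. The lower half axis corresponds in the same way to $v_-=0$.

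For small $v_\pm$ the same series give
\[
\rho^2=\frac{v_+v_-}{(v_++v_-)^4}(1+\dots),\qquad z=\frac{v_--v_+}{2(v_++v_-)^2}(1+\dots),
\]
where the dots are convergent power series of order at least two. Apply the inverse function theorem in the variables $v_++v_-$ and $(v_--v_+)/(v_++v_-)$. It shows that for large $r$ the functions $v_\pm$ and $q^2/\rho^2$ are analytic in $(1/r,\cos\beta)$, with
\begin{equation}\label{vinf}
v_\pm=\frac{1\mp\cos\beta}{4r}+O(r^{-3}),\qquad\frac{q^2}{\rho^2}=\frac{1}{16r^4}+O(r^{-6}).
\end{equation}

The metric functions are quotients of power series in $v_\pm$:
\begin{gather*}
\E=\frac{\Sigma(a)}{\Sigma(1/a)},\qquad\Sigma(a)=\sum_{n\in\Z}\ii^na^{-n}v_-^{n(n+1)/2}v_+^{n(n-1)/2}=1+\frac{\ii v_-}{a}-\ii av_++\dots,\\
e^{2k}=\frac{\sum_n(-1)^nq^{2n^2}a^{2n}}{\sum_n(-1)^nq^{2n^2}},\qquad
A=-e^{-2k}\,\frac{\sum_na^{-2n-1}v_+^{(n+1)^2}v_-^{n^2}}{\sum_nv_+^{(n+1)^2}v_-^{n^2}}.
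\end{gather*}
In particular $(e^{2k}-1)/\rho^2$ is analytic in $(\rho^2,z)$, so $\mathsf g$ is analytic on the axis. Setting $v_+=0$ or $v_-=0$ gives the axis values of $A$. The expansion of $\E$ and statement (i) follow from \eqref{vinf} and the analytic dependence on $a$ at $a=1$.

For (ii), note that $a/\ell\to4$. In units of $\ell$, \eqref{vinf} gives $av_\pm\to(1\mp\cos\beta)/r$ and $a^2q^2/\rho^2\to r^{-4}$, with all derivatives. All higher terms of the series tend to zero. This gives $\E$ and $e^{2k}$ as in \eqref{KN}, and $A\to-2e^{-2k}(1+\cos\beta)$. The limits of $\Phi_\pm=\rho/f\mp A$ follow. Finally $aq\to\sin\beta/r$, so compact subsets of $\{r>1\}$ lie in the exterior $aq<1$ when $\alpha$ is large.

\end{document}
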